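# IRRATIONAL EPSILON MULTIPLICITIES OF CURVES IN A SMOOTH 3-FOLD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak p$ be the prime ideal of a curve in affine 3-space. We show that the length of $\mathfrak p^{(n)}/\mathfrak p^n$ at a singular point can grow like an irrational multiple of $n^3$. Over any infinite field, every real quadratic field is generated by such a growth constant. Over $\mathbb C$ we also obtain a constant of degree four, which is impossible for the cone over a finite subscheme of the plane.

## 0. Introduction

A basic problem of local algebra is to compare the powers of an ideal with their saturations. For an ideal $I$ in a regular local ring $(R,\mathfrak m)$ of dimension $d$, the difference is measured by the epsilon multiplicity [UV]
$$\varepsilon(I)=\lim_{n\to\infty}\frac{d!}{n^d}\,\ell\big((I^n:\mathfrak m^\infty)/I^n\big).$$
The limit exists by [Cu]. It is an integer if $I$ is $\mathfrak m$-primary or if $d\le 2$. It is rational if the saturated Rees algebra is finitely generated [HPV]. In four variables rationality fails.

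**Theorem 0.1** (Cutkosky–Hà–Srinivasan–Theodorescu [CHST]). *There is a smooth curve in $\mathbb P^3_{\mathbb C}$ whose homogeneous ideal has irrational epsilon multiplicity.*

Irrational growth of lengths also occurs on singular 3-folds [CS]. These examples come from K3 and abelian surfaces. Neither can be an exceptional divisor over a smooth 3-fold, since all such divisors are ruled.

This paper treats the remaining case, that of three variables.

**Theorem 0.2.** *Let $k$ be an infinite field and $R=k[x,y,z]_{(x,y,z)}$.*

1. *For every positive integer $d$ there is a height two prime $\mathfrak p\subset R$ with $\varepsilon(\mathfrak p)\in 20d\sqrt d+\mathbb Q$.*
2. *For $k=\mathbb Q$ there is a reduced subscheme of $\mathbb P^2$ of degree $31$ whose ideal $I$ has*
$$\varepsilon(I)=\frac{2593+63\sqrt{21}}{150}.$$
3. *For $k=\mathbb C$ there is a height two prime $\mathfrak p\subset R$ with*
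$$\varepsilon(\mathfrak p)\in\tfrac{1024}{3}\sqrt2+\tfrac{512}{5}\sqrt{10}+\mathbb Q.$$

The closest earlier approach is through Nagata's conjecture, which gives quadratic irrational values for very general points of $\mathbb P^2_{\mathbb C}$; compare [DDRV]. I understand that a proof of that conjecture was announced in 2026. I have not consulted it and do not use it. Part 1 holds over $\mathbb Q$ and $\overline{\mathbb F}_p$, where very general points are unavailable. The value in part 3 cannot come from any set of fat points in the plane (Remark 3.1).

The method is to blow up the origin and reduce the computation to a Zariski decomposition on a rational surface. This is Theorem 1.4, proved in section 3. Parts 1 and 2 are proved in section 4, and part 3 in section 5.

Two classical ideas are used. One is the description of nef classes on anticanonical surfaces, including the round face of the nef cone for ten points [Ha], [CHMR]. The other is the collision of $m^2$ points to a point of multiplicity $m$.

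## 1. Types of curves and a reduction theorem

Lengths do not change under completion, so from now on $R=k[[x,y,z]]$. A *curve* is a radical ideal $I$ of pure height two. Its symbolic powers are $I^{(n)}=I^n:\mathfrak m^\infty$. We write $\equiv$ for congruence modulo $\mathbb Q$. Statements about negative curves on surfaces are meant over $\bar k$. For volumes and vanishing theorems see [La].

Let $C\subset\mathbb P^2$ be a geometrically integral curve of degree $e$. At each of finitely many smooth $k$-points $p_j\in C$, fix a nonincreasing sequence $\mu^j$ of $r_j$ positive real numbers. Let $\pi:S\to\mathbb P^2$ be obtained by blowing up $r_j$ times over $p_j$, always on the strict transform of $C$.

Let $H$ be the class of a line. Let $E_1,\dots,E_r$ be the total transforms of the exceptional curves, and $\mu_1,\dots,\mu_r$ the corresponding numbers. The strict transform $eH-\sum E_i$ is again denoted by $C$. Assuming $r>e^2$, put
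$$M=\sum\mu_i,\qquad D_s=sH-\sum\mu_iE_i,$$
$$a(s)=\max\Big(0,\frac{M-es}{r-e^2}\Big),\qquad P_s=D_s-a(s)C.$$
Then $P_s\cdot C=0$ for $s\le M/e$.

**Definition 1.1.** These data are *admissible with threshold* $\tau$ if

- $0<r-e^2\le e$ and $0<\tau<M/e$;
- $P_s$ is nef for all $s\ge\tau$;
- $P_\tau^2=0$.

In this case $D_s=P_s+a(s)C$ is the Zariski decomposition for $s\geq\tau$. Hence $\operatorname{vol}(D_s)=P_s^2$ for $s\ge\tau$, and $\operatorname{vol}(D_s)=0$ for $s\le\tau$.

For a single sequence $\mu=(\mu_1\ge\dots\ge\mu_q>0)$ let
$$N(\mu)=\Big\{(a,b)\in\mathbb R_{\ge0}^2:\ b\ge\sum_i\max(\mu_i-a,0)\Big\}.$$

**Definition 1.2.** A curve $J\subset k[[t,u,v]]$ with no branch in $t=0$ has *type* $\mu$ if the following hold.

1. The colength of $(t)+J^{(n)}$ is $\frac12n^2\sum\mu_i^2+o(n^2)$.
2. For every $\delta>0$ and all large $n$, each monomial $u^av^b$ with $(a,b)\in(1+\delta)nN(\mu)$ is the restriction to $t=0$ of an element of
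$$J^{(n)}\cap(t,u)^{\min(a,\lfloor n\mu_q\rfloor)}.$$

**Example 1.3.** The *grid of size $m$* is $J=(f,g)$, where
$$f=\prod_{i=2}^{m+1}(u-t^i),\qquad g=\prod_{i=2}^{m+1}(v-t^i).$$
It has $m^2$ smooth branches, type $(m)$, and $\varepsilon(J)=0$. More precisely, if $a+b\ge m(n+1)$, then $u^av^b$ lifts to $J^n\cap(u,t^2)^a$.

*Proof.* Since $J$ is a complete intersection, $J^{(n)}=J^n$. The ideal $(u^m,v^m)^n$ has colength $m^2\binom{n+1}2$. Put $i=\min(n,\lfloor a/m\rfloor)$. Then $u^{a-mi}v^{b-m(n-i)}f^ig^{n-i}$ is the required lift. ∎

Let $X\to\operatorname{Spec}R$ be the blow up of $\mathfrak m$, with exceptional divisor $Y=\mathbb P^2$. At each $p_j$ choose formal coordinates with $Y=\{t=0\}$ and $C=\{t=u=0\}$. Let $J_j$ be a curve of type $\mu^j$ at $p_j$.

These curves are finite over $R$. Hence their union is a closed subscheme of $X$, and it is the strict transform of a curve $I\subset R$. We say that $I$ is *assembled* from the $J_j$.

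**Theorem 1.4.** *Suppose that the data are admissible with threshold $\tau$. Then for all large integers $T$,*
$$\varepsilon(I)\equiv\sum_j\varepsilon(J_j)+3\int_\tau^TP_s^2\,ds.$$

The proof is given in section 3.

## 2. Preliminary lemmas

Let $\mathcal J\subset\mathcal O_X$ be the ideal of the strict transform of a curve $I$, and let $\mathcal J_n$ be its $n$-th symbolic power. Then $H^0(X,\mathcal J_n(-dY))=I^{(n)}\cap\mathfrak m^d$.

**Lemma 2.1.** *For every large integer $T$ there is a polynomial $\Phi$ with rational coefficients such that, for $n\gg0$,*
$$\ell(I^{(n)}/I^n)=h^0\big(\mathcal J_n/\mathcal J_n(-nTY)\big)+\ell(\mathcal J_n/\mathcal J^n)-\Phi(n).$$

*Proof.* Let $Z$ be the blow up of $\mathcal J$ and put $K=I\cap\mathfrak m^T$. For large $T$, the ideal $K$ generates $\mathcal J(-TY)$ and embeds $Z$ in a projective space over $R$. So $Z$ is also the blow up of $K$.

For $n\gg0$, Serre's theorems give $H^0(Z,K^n\mathcal O_Z)=K^n$ and $H^1(Z,K^n\mathcal O_Z)=0$. They also show that the direct image of $K^n\mathcal O_Z$ on $X$ is $\mathcal J^n(-nTY)$. The sheaf $\mathcal J_n/\mathcal J^n$ has finite length, so
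$$H^1(X,\mathcal J_n(-nTY))=0,\qquad \ell\big((I^{(n)}\cap\mathfrak m^{nT})/K^n\big)=\ell(\mathcal J_n/\mathcal J^n).$$
This gives the formula with $\ell(I^n/K^n)$ in place of $\Phi(n)$.

The module $\bigoplus_{i,j\geq0}I^{i+1}K^j/I^iK^{j+1}$ is finitely generated over $\bigoplus I^iK^j$ and is killed by $\mathfrak m^T$. Its part of total degree $n-1$ has length $\ell(I^n/K^n)$. This length is therefore a polynomial in $n$ for $n\gg0$. ∎

**Lemma 2.2.** *Let $S$ be a smooth projective surface with an integral curve $C\in|-K_S|$ such that $C^2=-1$. Let $P$ be a real class with $P\cdot C=0$ and $P^2\ge0$, which is positive on some nef and big class. If $P$ is nonnegative on all $(-2)$-curves, then $P$ is nef.*

*Proof.* By the Hodge index theorem, $P$ is nonnegative on every effective divisor of nonnegative square. By adjunction, a negative curve $B\ne C$ is a $(-2)$-curve or a $(-1)$-curve. In the second case $(B+C)^2=0$, and so $P\cdot B=P\cdot(B+C)\ge0$. ∎

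**Lemma 2.3.** *Suppose that $e=3$, that $r=10$, and that $\pi$ contracts every $(-2)$-curve of $S$. Put $\Delta=10\sum\mu_i^2-M^2$ and assume $0<9\Delta<M^2$. Then the data are admissible with threshold $\tau=(3M+\sqrt\Delta)/10$. If $M$ and $\Delta$ are rational, then for large integers $T$,*
$$3\int_\tau^TP_s^2\,ds\equiv\frac{\Delta^{3/2}}{50}.$$

*Proof.* For $s\le M/3$ we have
$$P_s^2=10\Big(s-\frac{3M}{10}\Big)^2-\frac\Delta{10},\qquad P_s\cdot H=10s-3M.\tag{1}$$
The inequality $9\Delta<M^2$ says that $\tau<M/3$.

The $(-2)$-curves have the form $E_i-E_{i+1}$, for consecutive blow ups over one point. On such a curve $P_s$ has degree $\mu_i-\mu_{i+1}\ge0$. By Lemma 2.2, $P_s$ is nef on $[\tau,M/3]$. For larger $s$ we only add a positive multiple of $H$.

In the integral, every endpoint except $\tau$ makes a rational contribution. By (1), the contribution of $\tau$ is $-\Delta^{3/2}/100+3\Delta^{3/2}/100$. ∎

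**Lemma 2.4.** *Let $I$ be a curve such that $B=R/I$ has normalization $\prod_{i=1}^qk[[w]]$. Then there is a prime $\mathfrak p\subset k[x,y,z]$ such that $\mathfrak pR$ and $I$ differ by an automorphism of $R$.*

*Proof.* Choose $N$ with $\prod w^Nk[[w]]\subset\mathfrak m_B^2$. Choose distinct $\lambda_i\in k$, and identify the $i$-th factor with $k[[w-\lambda_i]]$.

By the Chinese remainder theorem there are nonconstant polynomials $\xi,\eta,\zeta\in k[w]$ which agree with $x,y,z$ modulo $(w-\lambda_i)^N$ on the $i$-th branch and have no other common zeros.

The ring $k[w]$ is finite over $A=k[\xi,\eta,\zeta]$. So the completion $\widehat A$ at the origin is the closed subring of $\prod k[[w-\lambda_i]]$ generated by $\xi,\eta,\zeta$. These elements lie in $B$ and agree with $x,y,z$ modulo $\mathfrak m_B^2$. Hence $\widehat A=B$, and the two surjections $R\to B$ differ by an automorphism. Take $\mathfrak p=\ker(k[x,y,z]\to A)$. ∎

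## 3. Proof of Theorem 1.4

Put $h(n)=h^0(\mathcal J_n/\mathcal J_n(-nTY))$. By Lemma 2.1 it is enough to show that, for $T\geq M/e$,
$$\lim_{n\to\infty}\frac{h(n)}{n^3}=\frac12\int_\tau^TP_s^2\,ds.\tag{2}$$

We filter subsheaves of $\mathcal O_X$ by the order of vanishing along $Y$. The graded piece of degree $d$ is then a subsheaf of $\mathcal O_Y(d)$.

Fix a small $\delta>0$ and put
$$\nu_i=\lceil(1+\delta)n\mu_i\rceil,\qquad\mathcal M=\pi_*\mathcal O_S\Big(-\sum\nu_iE_i\Big).$$
At $p_j$, the ideal $\mathcal M$ is generated by the monomials $u^av^b$ with $b\ge\sum\max(\nu_i-a,0)$, where the sum runs over the indices belonging to $p_j$. The colength of $\mathcal M$ is $\sum\binom{\nu_i+1}2$.

**Upper bound.** No branch lies in $Y$, so the piece of $\mathcal J_n$ of degree $d$ is $(\mathcal J_n\mathcal O_Y)(d)$. By Definition 1.2, for large $n$ it contains $\mathcal M(d)$ with colength $O(\delta)n^2$.

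If $d/n\to s$, then
$$\limsup\frac{h^0(\mathcal M(d))}{n^2}\le\frac12\operatorname{vol}(D_s).$$
Sum over $0\le d<nT$ and let $\delta\to0$. This shows that $\limsup h(n)/n^3$ is at most the right side of (2).

**Lower bound.** Let $\mathcal C$ be the ideal of $C$ in $X$. For integers $d$ with $n\tau\le d\le nT$, put $a_d=\lfloor n\,a(d/n)\rfloor$. Define
$$\mathcal A=\sum_d(\mathcal J_n\cap\mathcal C^{a_d})(-dY).$$
Since $a_{nT}=0$, we have $\mathcal J_n(-nTY)\subset\mathcal A\subset\mathcal J_n$.

Where $a(s)$ is positive, its slope is at most $-1$. Hence for $d'\le d$, either $a_d=0$ or $a_{d'}-(d-d')\ge a_d$. It follows that the piece $\mathcal A_d$ is contained in $\mathcal O_Y(d)(-a_dC)$. Equality holds away from the $p_j$.

Intersecting the nef class $P_s$ with $E_i$ gives $a(s)\le\mu_i$. Hence $a_d\le\lfloor n\mu_i\rfloor$ for all $i$. By Definition 1.2(2),
$$\mathcal A_d\supset\mathcal M(d)\cap\mathcal O_Y(d)(-a_dC).$$
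Therefore
$$\chi(\mathcal A_d)\ge\binom{d-ea_d+2}2-\sum_i\binom{\nu_i-a_d+1}2\ge\frac{n^2}2P_{d/n}^2-O(\delta)n^2-O(n).$$

Moreover $d-ea_d\ge nP_{d/n}\cdot H\ge0$, so $H^2(\mathcal A_d)=0$. Thus
$$h(n)\ge h^0\big(\mathcal A/\mathcal J_n(-nTY)\big)\ge\sum_{n\tau\le d<nT}\chi(\mathcal A_d).$$
Letting $n\to\infty$ and then $\delta\to0$ proves (2). ∎

**Remark 3.1.** Let $I$ be the homogeneous ideal of a fat point scheme in $\mathbb P^2$, with multiplicities $\mu_i$. The argument of Lemma 2.1 gives $\varepsilon(I)\equiv3\int_0^T\operatorname{vol}(D_s)\,ds$.

The negative part of $D_s$ is monotone in $s$. So by [BKS] the integrand consists of finitely many quadratic pieces with rational coefficients. All breakpoints are rational, except possibly the pseudoeffective threshold, which is at most quadratic. Hence $\varepsilon(I)$ has degree at most two over $\mathbb Q$.

## 4. The quadratic cases

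**Lemma 4.1.** *Over an infinite field there are a geometrically integral cubic $C$ and ten distinct smooth rational points on it such that no primitive class of $\operatorname{Pic}S$ restricts trivially to $C$. In particular, $S$ has no $(-2)$-curves.*

*Proof.* In characteristic zero, take a split nodal curve of arithmetic genus one. Let $\theta_0,\dots,\theta_{10}\in\operatorname{Pic}^0C=k^*$ be distinct prime numbers. In characteristic $p$, take a cuspidal curve, and let $\theta_0,\dots,\theta_{10}\in\operatorname{Pic}^0C=k$ be linearly independent over $\mathbb F_p$.

Fix a smooth rational point $o$. Embed $C$ by $\mathcal O(3o)\otimes\theta_0$, and define $p_i$ by $\mathcal O(p_i-o)=\theta_i$. If a class restricts trivially to $C$, then all its coefficients vanish in $k$. So it is not primitive.

Finally, a $(-2)$-curve would have a primitive class and be disjoint from $C$. ∎

*Proof of Theorem 0.2(1).* Write $5d=b_1^2+b_2^2+b_3^2+b_4^2$ with integers $b_i$, and choose an integer $m>3\sqrt d$. At the ten points of Lemma 4.1 place grids of sizes
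$$m\pm b_1,\quad m\pm b_2,\quad m\pm b_3,\quad m\pm b_4,\quad m,\quad m.$$
Then $M=10m$ and $\Delta=100d$, so Lemma 2.3 applies. By Theorem 1.4, the assembled curve has $\varepsilon\equiv20d\sqrt d$. Its branches are smooth and defined over $k$, so Lemma 2.4 gives the prime. ∎

*Proof of Theorem 0.2(2).* Take the points of Lemma 4.1 over $\mathbb Q$. No three are collinear and no six lie on a conic. Make three of them the coordinate points $q_x,q_y,q_z$, and call the others $p_1,\dots,p_7$.

Let $Z$ be the reduced preimage of the ten points under $\varphi=(x^2:y^2:z^2)$. It has $28+3$ geometric points. Let $I$ be its ideal, and let $\widetilde S$ be the blow up of $Z$, with total exceptional divisor $E$.

**Step 1: symbolic powers.** Give the $p_i$ multiplicity $2$ and the coordinate points multiplicity $1$. Then $M=17$ and $\Delta=21$.

The map $\varphi$ lifts to a finite map $\widetilde S\to S$ of degree four, under which $D_s$ pulls back to $2(sH-E)$. Hence $\operatorname{vol}(sH-E)=\operatorname{vol}(D_s)$. By Lemma 2.3, with $\tau=(51+\sqrt{21})/10$,
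$$\operatorname{vol}(sH-E)=\begin{cases}0,&s\le\tau,\\10s^2-102s+258,&\tau\le s\le17/3,\\s^2-31,&s\ge17/3.\end{cases}$$

**Step 2: forms of low degree.** The ideal $I$ is spanned by forms $x^iy^jz^l\,\varphi^*G$ with $i,j,l\in\{0,1\}$, where $G$ vanishes at $p_1,\dots,p_7$. Thus $\deg G\ge3$. It follows that $I_{\le5}=0$, and that $I_6$ is spanned by the equation $F$ of $\varphi^{-1}C$.

The space $I_7$ is spanned by the forms $x\varphi^*G_x$, $y\varphi^*G_y$ and $z\varphi^*G_z$. Here $G_x$ is a cubic through $p_1,\dots,p_7,q_x$, and similarly for $y$ and $z$.

We claim that $I_7$ generates the ideal sheaf of $Z$. It contains $xF,yF,zF$, so we only need to check this on $\varphi^{-1}C$. The three pencils of cubics cut residual points $r_x,r_y,r_z$ on $C$. By Lemma 4.1 these are distinct, and none is a coordinate point.

- At $q_x$, the forms $y\varphi^*G_y$ and $z\varphi^*G_z$ generate the maximal ideal. The same argument applies at $q_y$ and $q_z$.
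- Over $p_i$ the map $\varphi$ is étale, and one of the cubics meets $C$ transversally at $p_i$.
- At any other point two coordinates are nonzero, and at most one of the two corresponding pencils vanishes.

This proves the claim.

**Step 3: ordinary powers.** By the claim, the linear forms and $I_7$ embed $\widetilde S$ in a product of projective spaces. Hence $(I^n)_d=(I^{(n)})_d$ whenever $n$ and $d-7n$ exceed a fixed constant.

For $6n\le d\le7n$ we have $(I^n)_d=F^{7n-d}(I_7)^{d-6n}$. The morphism defined by $I_7$ is birational onto its image, since $I_7$ contains $xF,yF,zF$. As $(7H-E)^2=18$, we get $\dim(I_7)^j=9j^2+O(j)$. Therefore
$$\varepsilon(I)=3\int_\tau^7\operatorname{vol}(sH-E)\,ds-6\int_0^19s^2\,ds=\frac{2593+63\sqrt{21}}{150}.\qquad∎$$

## 5. A case of degree four

In this section $k=\mathbb C$. We apply Theorem 1.4 twice. The first application produces a curve of irrational type, which then replaces a grid in the second.

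Let $C$ be a smooth quartic
$$F=z^4-y\,q(x,y)=0,$$
where $q$ is a cubic form. The line $y=0$ meets $C$ only at $o=(1:0:0)$.

Under the double cover $(x:y:z^2):\mathbb P^2\to\mathbb P(1,1,2)$, the curve $C$ is the preimage of a smooth anticanonical curve $C_0$ which misses the vertex. Choose nine very general points of $C_0$, with multiplicities
$$3,\ 3,\ 2,\ 2,\ 2,\ 2,\ 2,\ 1,\ 1.$$
Give their eighteen preimages the same multiplicities $m_i$. Then $\sum m_i=36$ and $\sum m_i^2=80$. Put
$$\gamma=\frac{2\sqrt2}3,\qquad\tau=8+\gamma,\qquad\beta=8-8\gamma.$$

**Lemma 5.1.** *These data are admissible with threshold $\tau$. Moreover $4a(\tau)=\beta$, and $3\int_\tau^TP_s^2\,ds\equiv16\gamma$ for large integers $T$.*

*Proof.* For $s\le9$ we have
$$a(s)=18-2s,\qquad P_s^2=9(s-8)^2-8,\qquad P_s\cdot H=9(s-8).$$
This gives everything except nefness on $[\tau,9]$.

The class $P_s$ is pulled back from the blow up of $\mathbb P(1,1,2)$ at the nine points. On the minimal resolution of that surface, the strict transform of $C_0$ is anticanonical and has square $-1$.

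A $(-2)$-curve restricts trivially to $C_0$. Since the points are very general, its class does not involve the nine exceptional curves. So it is the curve over the vertex, on which our class has degree zero. Lemma 2.2 now applies. ∎

Assemble a curve $I$ from grids of sizes $m_i$ at the eighteen points. At each point, choose $u$ to be an equation of the strict transform of the cone $F=0$. By Theorem 1.4,
$$\varepsilon(I)\equiv16\gamma.\tag{3}$$

Let $Q=(y,z^4)\subset R$.

**Lemma 5.2.** *Let $s$ and $\alpha\ge0$ be rational numbers such that $D=D_s-\alpha C$ is ample. Let $n$ be large and divisible, and put $d=ns$ and $a=n\alpha$. Then the image of $I^{(n)}\cap Q^a$ in $R/(y)$ contains $z^{4a}(x,z)^{d-4a}$.*

*Proof.* Let $\mathcal U\subset\mathcal O_X$ be the sum of $\mathcal O_X(-2Y)$ and the ideal of the strict transform of the cone. Locally $\mathcal U=(u,t^2)$. Let $\mathcal Q$ be the strict transform of $Q$. Its restriction to $Y$ is the ideal $\mathfrak q=(F,z^4)$ of a subscheme of length four at $o$. Put
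$$\mathcal B=(\mathcal J_n\cap\mathcal U^a\cap\mathcal Q^a)(-dY).$$
Since $Q^a$ has no embedded prime, $H^0(\mathcal B)\subset I^{(n)}\cap Q^a\cap\mathfrak m^d$.

For $j\ge0$ put
$$i=\min(\lfloor j/2\rfloor,a),\qquad L_j=nD-\sum_h m_hE_h+jH.$$
By Example 1.3, the piece of $\mathcal B$ of degree $d+j$ contains $\pi_*\big(\mathfrak q^i(L_j+iC)\big)$ with finite colength.

We show that this piece has no $H^1$. By Fujita vanishing, once $n$ is large we have $H^1(S,L_j)=0$ for all $j\geq 0$. For $1\le l\le i$ there is an exact sequence
$$0\to\mathfrak q^{l-1}(L_j+(l-1)C)\to\mathfrak q^l(L_j+lC)\to\mathcal O_C(L_j+lC-4lo)\to0.$$
The last term has degree
$$nD\cdot C-36+4j-6l\ \ge\ nD\cdot C-36.$$
For large $n$ this exceeds $2g(C)-2=4$. Induction on $l$ gives the vanishing.

By the theorem on formal functions, every section of $L_0$ is therefore the initial form of an element of $H^0(\mathcal B)$.

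The line $y=0$ misses the eighteen points. By Serre vanishing, the sections of $L_0$ restrict onto $z^{4a}\,\mathbb C[x,z]_{d-4a}$. On the other hand, the image of $H^0(\mathcal B)$ in $R/(y)$ lies in $z^{4a}(x,z)^{d-4a}$. By Nakayama's lemma it equals this ideal. ∎

Let $J\subset\mathbb C[[t,u,v]]$ be the extension of $I$ under
$$y=t^4,\qquad z=u,\qquad x=v^8.$$

**Proposition 5.3.** *The ideal $J$ is a curve of type $\mu=(\tau,\dots,\tau,\beta)$, with $\tau$ repeated eight times. Moreover $\varepsilon(J)\equiv\frac{1024}3\sqrt2$.*

*Proof.* The ring extension is free of rank $32$. It is étale over the generic points of $I$, since no branch lies in $xy=0$. Hence $J$ is reduced, its symbolic powers are extended from those of $I$, and $\varepsilon(J)=32\varepsilon(I)$. The congruence follows from (3).

The ring $R/I^{(n)}$ is Cohen–Macaulay, and $I$ has $80$ smooth branches transversal to $y=0$. So $(y)+I^{(n)}$ has colength $80\binom{n+1}2$, and $(t)+J^{(n)}$ has colength $640\binom{n+1}2$. Since $8\tau^2+\beta^2=640$, condition (1) of Definition 1.2 holds.

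For condition (2), let $\Lambda\subset\mathbb N^4$ be the set of $(n,a,b,c)$ such that $u^av^b$ lifts to $J^{(n)}\cap(t,u)^c$. This set is a semigroup. It contains $(0,1,0,1)$ and $(0,0,1,0)$, and it is closed under decreasing $n$ or $c$.

The extension of $Q$ lies in $(t,u)^4$. So whenever Lemma 5.2 applies, $\Lambda$ contains positive multiples of
$$(1,\,4\alpha,\,8(s-4\alpha),\,4\alpha)\qquad\text{and}\qquad(1,\,s,\,0,\,4\alpha).$$

The class $D_s$ is ample for $s\gg0$, while $D_9$ and $P_\tau$ are nef. Hence we may let $(s,\alpha)$ tend to $(9,0)$ with $\alpha=0$. We may also let it tend to $(\tau,\beta/4)$. Thus $\Lambda$ contains positive multiples of vectors arbitrarily close to
$$V_1=(1,0,72,0),\qquad V_2=(1,\beta,8(\tau-\beta),\beta),\qquad V_3=(1,\tau,0,\beta).$$
The approximating vectors have the same zero entries as the $V_i$. For $V_1$ and $V_2$, their second and fourth entries are equal. The pairs of middle entries of $V_1,V_2,V_3$ are exactly the vertices of $N(\mu)$.

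Let $(a,b)\in(1+\delta)nN(\mu)$. There is a convex combination $V$ of $V_1,V_2$, or of $V_2,V_3$, such that the middle entries of $(1+\delta)nV$ are at most $a$ and $b$.

In $(1+\delta/2)nV$, replace the $V_i$ by fixed approximations that are close enough in terms of $\delta$. Then round the two coefficients down to multiples for which the terms lie in $\Lambda$. The rounding error is bounded. For large $n$ we obtain $(n',a',b',c')\in\Lambda$ with $n'\ge n$, $a'\le a$ and $b'\le b$. In the first case $c'=a'$, and in the second case $c'\ge n\beta$.

Adding multiples of $(0,1,0,1)$ and $(0,0,1,0)$, and then decreasing the first and last entries, gives
$$(n,a,b,\min(a,\lfloor n\beta\rfloor))\in\Lambda.$$
This is condition (2). ∎

*Proof of Theorem 0.2(3).* Take two very general points on a smooth plane cubic. Place $J$ at the first and a grid of size $8$ at the second. This gives ten blow ups, with
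$$M=8\tau+\beta+8=80,\qquad\Delta=10(640+64)-80^2=640.$$

A $(-2)$-curve restricts trivially to the cubic. Since the two points are very general, it has degree zero on $H$, so it is contracted by $\pi$. Also $9\Delta=5760<6400=M^2$. Hence Lemma 2.3 applies.

By Theorem 1.4 and Proposition 5.3, the assembled curve has
$$\varepsilon\equiv\frac{1024}3\sqrt2+\frac{640^{3/2}}{50}=\frac{1024}3\sqrt2+\frac{512}5\sqrt{10}.$$
Lemma 2.4 gives the prime. ∎

The primes constructed here have several analytic branches. The proofs do not cover curves with a single analytic branch. They also do not decide whether an epsilon multiplicity in three variables can be transcendental.

## References

[BKS] T. Bauer, A. Küronya, T. Szemberg, *Zariski chambers, volumes, and stable base loci*, J. Reine Angew. Math. 576 (2004).

[CHMR] C. Ciliberto, B. Harbourne, R. Miranda, J. Roé, *Variations on Nagata's conjecture*, Clay Math. Proc. 18 (2013).

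[CHST] S. D. Cutkosky, H. T. Hà, H. Srinivasan, E. Theodorescu, *Asymptotic behavior of the length of local cohomology*, Canad. J. Math. 57 (2005).

[CS] S. D. Cutkosky, V. Srinivas, *On a problem of Zariski on dimensions of linear systems*, Ann. of Math. 137 (1993).

[Cu] S. D. Cutkosky, *Asymptotic multiplicities of graded families of ideals and linear series*, Adv. Math. 264 (2014).

[DDRV] S. Das, S. Dubey, S. Roy, J. K. Verma, *Computing epsilon multiplicities in graded algebras*, preprint (2024).

[Ha] B. Harbourne, *Blowings-up of $\mathbb P^2$ and their blowings-down*, Duke Math. J. 52 (1985).

[HPV] J. Herzog, T. Puthenpurakal, J. K. Verma, *Hilbert polynomials and powers of ideals*, Math. Proc. Cambridge Philos. Soc. 145 (2008).

[La] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.

[UV] B. Ulrich, J. Validashti, *Numerical criteria for integral dependence*, Math. Proc. Cambridge Philos. Soc. 151 (2011).
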